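\documentclass[pra,twocolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Measurement-based quantum computation in an open neighbourhood of the 2D AKLT state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-3/2 Affleck-Kennedy-Lieb-Tasaki (AKLT) state on the honeycomb lattice, and a one-parameter deformation of it, are regarded as universal resources for measurement-based quantum computation. The evidence comes from Monte Carlo sampling of random graph states, and the protocols must be tuned to the exact state. We prove that the AKLT state is universal, using a Peierls argument in place of the sampling. We then prove that one fixed protocol computes, with polylogarithmic overhead, on every exponentially clustering state that is locally close to the AKLT state. This covers all uniformly gapped, translation-invariant ground states of weakly perturbed AKLT Hamiltonians. The perturbation may be unknown and frustrated, and may break every spin symmetry. Together with known results on the stability of the AKLT gap, this gives an open set of Hamiltonians with universal ground states.
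\end{abstract}

\maketitle

\section{Introduction}

Measurement-based quantum computation (MBQC) runs an algorithm by measuring the particles of an entangled resource one at a time \cite{RB}. A resource that is the gapped ground state of a magnet could be prepared by cooling. Since no Hamiltonian is realised exactly, one would like the same measurements to work for all Hamiltonians near the intended one.

A leading candidate is the spin-3/2 Affleck-Kennedy-Lieb-Tasaki (AKLT) model on the honeycomb lattice \cite{AKLT}. Wei, Affleck and Raussendorf \cite{WAR}, and independently Miyake \cite{Miyake}, showed how a three-outcome filter turns its ground state into a resource that is universal if a certain random graph percolates. Darmawan, Brennen and Bartlett \cite{DBB} extended the method to the deformed states of Ref.~\cite{NKZ}, which depend on a parameter $a$, and found universality for $1\le a^2<6.46$. Later work treated other lattices, spins and bond states \cite{HWW,WR,Guo}.

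Two limitations have remained. First, percolation has been checked by simulation or by comparison with independent models, but to our knowledge it has not been proved. The filter outcomes are correlated, and graph edges cancel in pairs, so standard percolation theorems do not apply. Second, the deformed protocols work by undoing a known on-site deformation. Ref.~\cite{DBB} asked whether the dependence on $a$ can be removed, and whether other deformations preserve universality.

Robustness has mostly been studied for cluster states. Bartlett and Rudolph treated first-order perturbative corrections as noise \cite{BR}. Else, Bartlett and Doherty reduced symmetric perturbations to noisy circuits \cite{EBD}, and there is a universal phase protected by subsystem symmetries \cite{cluster}. In three dimensions, cluster states tolerate thermal noise \cite{RBH}. We also treat the perturbation as noise, but we work in two dimensions and assume no symmetry.

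In this paper we remove both limitations near the AKLT point. We prove that the AKLT graph percolates, and hence that the AKLT state is universal (Theorem~\ref{t:aklt}). We then show that every exponentially clustering state locally close to it is universal under a single protocol (Theorem~\ref{t:states}). This applies to gapped ground states of weakly perturbed Hamiltonians (Theorem~\ref{t:ham}). These theorems use no simulation data, although we do use a published exact enumeration of lattice polygons. We do not estimate the size of the neighbourhood, and we do not prove universality on the whole interval found numerically in Ref.~\cite{DBB}.

Section~\ref{s:model} defines the model. Section~\ref{s:mbqc} gives the protocol and proves that it works. Section~\ref{s:phase} applies it to perturbed Hamiltonians, and Section~\ref{s:conc} concludes. The percolation estimate is proved in the appendices.

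\section{Model definitions}
\label{s:model}

Place a spin 3/2 at each site of the infinite honeycomb lattice, and let
\begin{equation}
H_{\rm AKLT}=\sum_{\langle i,j\rangle}P_{ij},
\end{equation}
where $P_{ij}$ projects a neighbouring pair onto total spin 3. Exactly one state $\omega_0$ satisfies $\omega_0(P_{ij})=0$ for all bonds, and the zero-energy states of finite regions converge to it \cite{KLT,JNY}. This is the AKLT state. The deformed Hamiltonian $H(a)$ is obtained by multiplying each $P_{ij}$ on both sides by $D_iD_j$, where $D=\mathrm{diag}(\sqrt3/a,1,1,\sqrt3/a)$ in the $S_z$ basis.

A state $\omega$, pure or mixed, is \emph{$(C,\xi)$-clustering} if
\begin{equation}
|\omega(OO')-\omega(O)\omega(O')|\le C|X||Y|e^{-d(X,Y)/\xi}
\label{e:clust}
\end{equation}
for all operators $O,O'$ of norm at most one supported on disjoint finite sets $X,Y$. It is \emph{$(\rho,\delta)$-close} to $\omega_0$ if $|\omega(O)-\omega_0(O)|\le\delta\|O\|$ for every $O$ supported in a ball of radius $\rho$. This is a local condition, and it does not require any overlap between the two states on large regions.

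We call $\omega$ \emph{universal} under a protocol if the following holds. Take any nearest-neighbour circuit on a line with classical input and width times depth $T$, and any $\epsilon>0$. The protocol samples the circuit's output to total variation distance $\epsilon$, using adaptive single-site measurements on $T\,\mathrm{polylog}(T/\epsilon)$ sites and polynomial-time classical processing. Single-site unitaries are allowed, because they can be absorbed into later measurements.

\section{MBQC using states near the AKLT point}
\label{s:mbqc}

\subsection{Protocol at the AKLT point}

The first step is the filter of Refs.~\cite{WAR,Miyake}. At each site we apply the measurement with operators $\sqrt{2/3}\,\Pi_b$, $b\in\{x,y,z\}$, where $\Pi_b$ projects onto $S_b=\pm3/2$. We call the outcome $\sigma_i$ the \emph{colour} of site $i$. A bond is \emph{like} if its ends have the same colour, and \emph{unlike} otherwise. A \emph{domain} is a connected component of the graph of like bonds.

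Let $G$ be the graph whose vertices are the domains, two domains being adjacent when an odd number of bonds join them. The filtered AKLT state is the graph state of $G$, with one qubit encoded in each domain \cite{WAR}. It comes with diagonal single-qubit corrections that are determined by the colours in and next to each domain. Measuring a site along its own axis measures the encoded $Z$. Measuring all sites of a domain but one in the basis $|\frac32\rangle\pm|{-\frac32}\rangle$ transfers the qubit to the remaining site.

\subsection{Statistical model}

In a finite region $\Lambda$ the colours have the distribution
\begin{equation}
\Pr(\sigma)\propto 2^{\nu_\Lambda(\sigma)},
\label{e:dist}
\end{equation}
where $\nu_U$ is the number of independent cycles of like bonds inside $U$ (Appendix~\ref{a:dist}).

Fix a length $L$, and call a domain \emph{small} if its diameter is at most $\sqrt L$. Rectangles are understood as unions of hexagons approximating them. A \emph{crossing} of a rectangle $R$ is a path in $G$ whose domains all meet $R$, and whose first and last domains meet opposite sides of $R$.

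\begin{proposition}
\label{p:cross}
There are constants $C_1,c_1>0$ with the following property. Let $R$ have sides between $L$ and $14L$, and let $\Lambda$ contain all sites within distance $L$ of $R$. With probability at least $1-C_1e^{-c_1\sqrt L}$, all domains meeting $R$ are small and $R$ has crossings in both directions.
\end{proposition}

These are versions of the two conditions tested numerically in Refs.~\cite{WAR,DBB}. The proof occupies Appendices~\ref{a:dist}--\ref{a:sums}.

\subsection{Local reduction to a cluster state}

Percolating graph states can be reduced to cluster states by coarse graining \cite{KRE,Browne,WAR}. We need a reduction in which every decision is local, so we give one in full.

Recall that measuring $Z$ on a graph-state qubit deletes its vertex. Measuring $Y$ complements the edges among its neighbours and then deletes it. In both cases the by-products are diagonal gates on the neighbours \cite{HEB}.

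Form a brick-wall lattice on $20L\,\mathbb Z^2$ by keeping all horizontal edges and alternate vertical edges. Around each vertex $v$ place the rectangle $v+[-7L,7L]\times[5L,6L]$ and its three rotations about $v$ by right angles. Along each edge place a \emph{corridor}, $v+[4L,16L]\times[0,L]$ or $v+[0,L]\times[4L,16L]$. Suppose for now that the event of Proposition~\ref{p:cross} holds for all these rectangles, with $L$ large.

Choose a lengthwise crossing of each rectangle by a fixed rule. By planarity, crossings of two rectangles that pass through each other share a domain. The four crossings around $v$ therefore form a connected set in $G$, which we call the \emph{hub} at $v$. Each corridor crossing meets the hubs at both of its ends.

In each corridor, take a shortest path of $G$ that joins the two hubs through domains meeting the corridor. Its interior vertices form a \emph{wire}. A wire is an induced path, and only its two end vertices, the \emph{ports}, are adjacent to hubs. No edge of $G$ joins two different wires or two different hubs. We now measure in five rounds.

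\begin{enumerate}
\item Measure every site outside the hubs and wires along its own axis. Reduce each remaining domain to one site.

\item Remove the vertices of each hub one at a time, keeping the graph on the hub and its three ports connected. Measure $Z$ if deletion leaves this graph connected, and $Y$ otherwise. In the second case, neighbours lying in different components become adjacent, so the graph stays connected. The three ports end up forming a path or a triangle.

\item In each triangle, measure $Y$ on one port. The next vertex of its wire becomes a branch point, so the whole graph is now a subdivided brick wall.

\item Measure $Y$ on vertices of degree two, until horizontal edges have no interior vertex and vertical edges have one.

\item On each vertical edge, measure $X$ on the interior vertex and on the upper end. This merges the two ends into the lower one, up to $Z$ by-products.
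\end{enumerate}

The result is a square-lattice cluster state, and further $Z$ measurements cut out any rectangular patch of it.

The same rules can be applied to any input state. If a nearby crossing is missing or a nearby domain is not small, we discard the sites concerned and output a dummy qubit $|0\rangle$, whose measurements can be simulated. Call this procedure $\mathcal R_L$. Let $K_u$ be the cluster stabiliser at the output qubit $u$.

\begin{lemma}
\label{l:local}
The procedure $\mathcal R_L$ uses $O(L^2)$ sites per output qubit. There is a constant $r_0$ such that any observable on a set of output qubits pulls back to an observable supported within distance $r_0L$ of that set. When these supports are disjoint, products pull back to products. On input $\omega_0$,
\begin{equation}
\Pr(K_u=-1)\le C_2e^{-c_1\sqrt L}
\label{e:stab}
\end{equation}
for a constant $C_2$.
\end{lemma}

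\begin{proof}
There is a fixed number of rounds, and each uses only outcomes within distance $O(L)$. This gives the locality statements.

Suppose that the event of Proposition~\ref{p:cross} holds for the $O(1)$ rectangles near $u$. The graph rules then give $K_u=1$. More distant operations act on other sites and cannot change this. A union bound gives Eq.~\eqref{e:stab} in every large $\Lambda$, and it passes to the limit because the observable is local.
\end{proof}

Taking $L=O(\log^2(n/\epsilon))$ and summing Eq.~\eqref{e:stab} over an $n\times n$ patch proves our first result.

\begin{theorem}
\label{t:aklt}
Adaptive single-site measurements on $O(n^2\log^4(n/\epsilon))$ sites of the honeycomb AKLT state produce an $n\times n$ cluster state with fidelity at least $1-\epsilon$.
\end{theorem}

\subsection{Identifying computationally powerful states}

For a perturbed state, increasing $L$ eventually increases the error, since each output qubit depends on $O(L^2)$ imperfect sites. We therefore fix $L$ and correct the remaining errors.

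\begin{theorem}
\label{t:states}
There is a constant $\delta>0$ with the following property. For all $C,\xi>0$ there are a radius $\rho$ and a single protocol under which every $(C,\xi)$-clustering state that is $(\rho,\delta)$-close to $\omega_0$ is universal.
\end{theorem}

We use the one-dimensional fault-tolerant scheme of Aharonov and Ben-Or (Ref.~\cite{AB}, Lemmas 8 and 9 and Sec.~11 of the arXiv version). It uses a finite universal set of gates on at most three adjacent qubits, including reset. A \emph{location} is one gate or one idle step.

Every circuit $M_0$ over this gate set has simulations $M_1,M_2,\dots$ over the same set. After padding with idle steps, $M_{j+1}$ replaces each qubit of $M_j$ by $w$ adjacent qubits and each time step by $\tau$ steps, for constants $w,\tau\ge2$. A \emph{$j$-rectangle} of $M_r$ is the set of locations descending from one location of $M_{r-j}$.

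Call a 0-rectangle \emph{bad} if it is faulty. For $j\ge1$, call a $j$-rectangle bad if it contains at least two bad $(j-1)$-rectangles. The result we need is that, if no $r$-rectangle is bad, the decoded output of $M_r$ has the output distribution of $M_0$, whatever the faults are.

The usual threshold theorems assume that any $k$ given faults occur with probability exponentially small in $k$. Clustering does not supply such a bound, so we estimate the probability of a bad rectangle directly.

\begin{proof}
Apply $\mathcal R_L$, and then apply each $K_u$ independently with probability $1/2$. This standard twirl \cite{DAB} uses only single-qubit Pauli operators. It leaves the state
\begin{equation}
\sum_{\mathbf z}\Pr(\mathbf z)\,Z^{\mathbf z}|\mathcal C\rangle\langle\mathcal C|Z^{\mathbf z},
\end{equation}
where $|\mathcal C\rangle$ is the cluster state, and $\Pr(\mathbf z)$ is the probability that a joint measurement of the $K_u$ would have given the values $(-1)^{z_u}$. With $\rho=(r_0+O(1))L$, Lemma~\ref{l:local} gives
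\begin{equation}
\Pr(z_u=1)\le C_2e^{-c_1\sqrt L}+\delta .
\label{e:marg}
\end{equation}

Compile the given circuit into a circuit $M_0$ over the gate set above, at polylogarithmic cost. Run $M_r$ on the cluster, giving each location a patch of constant size and tracking Pauli by-products classically \cite{RB}. A $Z$ error flips the outcome of an equatorial measurement and does not affect a $Z$ measurement. It therefore acts as a fault at the location whose patch contains it \cite{AL}.

Let $\pi_j$ be the largest probability that a $j$-rectangle is bad. A $(j+3)$-rectangle contains at most $A=3(w\tau)^3$ $j$-rectangles. If it is bad, at least eight of them are bad.

The $j$-rectangles are made of cells of a grid of mesh $w^j\times\tau^j$, and each is one cell long in time. At most four of them can touch pairwise. Hence two of the eight bad ones are separated by at least $2^j$ qubits or time steps.

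By Lemma~\ref{l:local}, the events that these two rectangles are bad are represented by operators between 0 and 1, and their intersection is represented by the product. There are constants $B$ and $j_0$, independent of $L$, such that for $j\ge j_0$ the two supports have at most $B^jL^2$ sites each and are at least $2^jL$ apart. Equation~\eqref{e:clust} now gives
\begin{equation}
\pi_{j+3}\le A^2\bigl(\pi_j^2+CB^{2j}L^4e^{-2^jL/\xi}\bigr).
\end{equation}

Put $q_i=2A^2\pi_{j_0+3i}$. Since $2^{j_0+3i}\ge8^i$, we can choose $L$, depending only on $C$ and $\xi$, so that
\begin{equation}
q_{i+1}\le\tfrac12q_i^2+\tfrac12\,2^{-2^{i+1}}\quad\text{for all }i\ge0 .
\end{equation}
A $j_0$-rectangle occupies a bounded number of cluster qubits. By Eq.~\eqref{e:marg}, $q_0\le1/2$ if $\delta$ is a small enough constant and $L$ is large enough. Induction then gives $q_i\le2^{-2^i}$.

Take $r=j_0+3i$ with $i=\log_2\log_2(T/\epsilon)+O(1)$. By a union bound, the probability that some $r$-rectangle is bad is at most $\epsilon/2$. The overhead is $O((w\tau)^r)=\mathrm{polylog}(T/\epsilon)$. No step of the protocol depends on the state.
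\end{proof}

\section{Exploring the phase}
\label{s:phase}

\subsection{Perturbed Hamiltonians}

Let $V=\sum_iV_i$, where $V_i$ is Hermitian and acts within distance $r_V$ of site $i$. An infinite-volume ground state has \emph{gap at least $\Delta$} if its GNS Hamiltonian has a one-dimensional kernel and no spectrum in $(0,\Delta)$.

\begin{theorem}
\label{t:ham}
For all $\Delta,r_V>0$ there are $\eta>0$ and a single protocol with the following property. If $V$ is translation invariant and $\|V_i\|\le\eta$, then every translation-invariant ground state of $H_{\rm AKLT}+V$ with gap at least $\Delta$ is universal under that protocol.
\end{theorem}

\begin{proof}
Assume $\eta\le1$. The exponential clustering theorem (Ref.~\cite{NS}, Theorem 4.1) gives Eq.~\eqref{e:clust}, with $C$ and $\xi$ depending only on $\Delta$ and $r_V$. Take the corresponding $\rho$ and protocol from Theorem~\ref{t:states}.

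A translation-invariant ground state $\omega$ minimises the energy per site among translation-invariant states \cite{BraRob}. Comparing it with $\omega_0$ gives $\omega(P_{ij})=O(\eta)$. Every weak-$*$ limit of such states as $\eta\to0$ therefore has $\omega(P_{ij})=0$ on all bonds, and equals $\omega_0$. By compactness and translation invariance, all these states are $(\rho,\delta)$-close to $\omega_0$ once $\eta$ is small enough.
\end{proof}

\subsection{Stability of the gap}

Known results supply the gapped ground states. Nachtergaele, Sims and Young \cite{NSY} consider frustration-free models with a bulk gap, at least inverse-polynomial finite-volume gaps, and local topological order. They prove that every sufficiently weak short-range perturbation of such a model has a ground state $\omega_0\circ\alpha_V$ with a uniform gap, where $\alpha_V$ is the spectral flow.

Jackson, Nachtergaele and Young \cite{JNY} proved local topological order for the honeycomb AKLT model. Its gap is therefore stable, provided that the unperturbed finite-volume gaps are bounded below. Computer-assisted arguments for the unperturbed gap are given in Refs.~\cite{PW,LSW}; see also Ref.~\cite{Kast}. We do not reprove this input. It is needed in this subsection and the next, but not in Theorems~\ref{t:aklt}--\ref{t:ham}.

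The spectral flow is generated by a quasi-local interaction of strength $O(\eta)$ \cite{BMNS}. It moves observables in any ball of fixed radius by $O(\eta)$, uniformly in the position of the ball. Theorem~\ref{t:states} therefore applies to $\omega_0\circ\alpha_V$ even without translation invariance. Given the unperturbed gap, \emph{every} sufficiently weak perturbation of range $r_V$ has a universal ground state, and one protocol serves for all of them.

\subsection{The deformed family}

For $a$ near $\sqrt3$, $H(a)$ is a weak nearest-neighbour perturbation of $H_{\rm AKLT}$. The undeformed filter, followed by our protocol, then works without knowledge of $a$. The same holds for rotationally invariant perturbations, such as a small extra Heisenberg coupling, and for weak random fields. This answers both questions of Ref.~\cite{DBB} in a neighbourhood of the AKLT point.

\section{Conclusion}
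\label{s:conc}

We have proved that the honeycomb AKLT state is universal, and that its universality survives arbitrary weak perturbations that preserve exponential clustering. Where the known protocols apply to specially deformed states, ours applies to a full neighbourhood and needs no description of the state.

The neighbourhood produced by the proof will be small, since it inherits the threshold of one-dimensional concatenated codes. Our percolation bound also holds by a margin of only a few per cent. Proving percolation throughout $1\le a^2<6.46$ will need a sharper argument, and the region $a^2<1$ remains open.

\appendix

\section{Distribution of measurement outcomes}
\label{a:dist}

We recall the calculation of Ref.~\cite{WAR}. In a finite region, pair each dangling virtual spin with an auxiliary spin 1/2, which is then ignored. After filtering, a basis state $S_{\sigma_i}=\pm3/2$ aligns the three virtual spins at site $i$. Its amplitude is thus a product of overlaps with singlets.

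On a like bond, the overlap vanishes for parallel spins and has modulus $1/\sqrt2$ otherwise. Each domain therefore has two configurations, labelled by a bit. On an unlike bond between domains with bits $\beta,\beta'$, the overlap is $(-1)^{\beta\beta'}/2$ times phases that each depend on one bit. This gives the graph state of $G$. Its squared norm is proportional to $2^{\#\text{domains}+\#\text{like bonds}}=2^{|\Lambda|+\nu_\Lambda}$, which proves Eq.~\eqref{e:dist}.

For $U\subseteq\Lambda$ put
\begin{equation}
\mathcal Z(U)=3^{-|U|}\sum_{\sigma|_U}2^{\nu_U}.
\end{equation}
Since $\nu_U$ increases with $U$, so does $\mathcal Z(U)$.

We handle the weight $2^\nu$ with an identity familiar from loop expansions \cite{KLT}. Suppose that $u$ and $u'$ are connected by like bonds in $U$. Suppose also that each has at most two like bonds in $U$, or at most one if $u=u'$. Then
\begin{equation}
2^{\nu_U}=\sum_{\mathcal P}2^{\nu_{U\setminus\mathcal P}},
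\label{e:path}
\end{equation}
where $\mathcal P$ runs over the self-avoiding paths of like bonds in $U$ from $u$ to $u'$. Indeed, for $u\ne u'$ the left side counts sets of like bonds with odd degree exactly at $u$ and $u'$. On a trivalent lattice, such a set is one path together with disjoint cycles, which is what the right side counts. For $u=u'$, the site lies on no cycle.

Now let two sites at a large graph distance $d$ lie in one domain. Deleting them lowers $\nu$ by at most 4, and leaves a neighbour of one connected to a neighbour of the other. By Eq.~\eqref{e:path} and the monotonicity of $\mathcal Z$, this event has probability at most
\begin{equation}
16\cdot9\sum_{m\ge d-1}2^m\cdot3\cdot3^{-m}=O\bigl((2/3)^d\bigr).
\end{equation}
A union bound proves the statement about small domains in Proposition~\ref{p:cross}.

\section{Existence of crossings}
\label{a:cross}

Assume that $L$ is large, that all domains meeting $R$ are small, and that $R$ has no crossing from left to right. The other direction is treated in the same way. We show that the colouring contains a long chain of two-coloured polygons, and then bound the probability of such a chain.

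\subsection{A chain of polygons}

Let $S$ be the set of domains reachable from the left side by paths of $G$ through domains meeting $R$. Planar duality gives a self-avoiding dual path $\gamma$ from the bottom of $R$ to the top. Every bond that it crosses has a domain in $S$ on the left and a domain outside $S$ on the right. These two domains are not adjacent in $G$, so an even number of bonds join them.

Extend $\gamma$ by vertical rays so that it divides the plane. Choose a subpath $\gamma'$ that crosses the middle third of $R$ without leaving it.

Consider the pairs $(A,B)$ of left and right domains at the bonds crossed by $\gamma'$. These domains are small and miss the rays. Hence $A$ lies entirely to the left of $\gamma$, $B$ lies entirely to the right, and $\gamma$ crosses all bonds between them. Call the first of these bonds the \emph{entry} of the pair, and the last its \emph{exit}.

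The intervals of $\gamma$ from entry to exit are nested or disjoint. Interlacing would force the two left domains to intersect, and likewise the two right domains. We call the pairs with maximal intervals \emph{beads}, and number them along $\gamma$. A \emph{polygon of a bead} is a cycle made of its entry, its exit, an arc in $A$ and an arc in $B$. We use four facts.

\begin{enumerate}
\item[(i)] Two different beads share at most one domain, and it lies on the same side for both.

\item[(ii)] The entry of bead $j+1$ lies on the face that $\gamma$ reaches through the exit of bead $j$. We call this the \emph{exit face} of bead $j$.

\item[(iii)] A polygon of a bead encloses exactly the part of $\gamma$ between its entry and exit, with the $A$-arc on the left.

\item[(iv)] If such a polygon has length 10, and so surrounds two hexagons, its entry and exit lie on the same hexagon.
\end{enumerate}

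The first three follow from the construction. If (iv) failed, the chord between the two hexagons would join $A$ to $B$. There would then be exactly three bonds between these domains, an odd number.

\subsection{Exploring the chain}

Polygons of different beads may overlap, so their probabilities do not multiply. We extract disjoint pieces by revealing sites in steps.

A step starts with a bead $j$ and the set $U$ of unrevealed sites. We maintain the property that every bead after $j$ has a polygon in $U$. The step reveals a set $N\subseteq U$ that completes a polygon of bead $j$. In a \emph{free} step, $N$ is the whole polygon. In an \emph{attached} step, $N$ is a path, called an \emph{ear}, that forms the polygon together with a segment of the hexagon completed in the previous step.

The first step is free, with $j=1$. After each step, put $U'=U\setminus N$ and continue according to the polygon just completed.

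\emph{Case 1: the polygon is a hexagon $h$.} If every later bead has a polygon in $U'$, take a free step for bead $j+1$.

Otherwise let $k$ be the last bead with no polygon in $U'$. It shares exactly one domain with bead $j$, say the left domain $A$. Take a polygon of bead $k$ in $U$, and follow its $A$-arc from each end to the first site in $N$. Call these sites $x$ and $y$. They are distinct, because a site of $h$ has only one bond off $h$.

The parts of the arc before $x$ and after $y$ may be empty. If both are nonempty, they lie in different like-bond components of $U'$, by the choice of $k$. The $B$-arc lies in a further component. Together with the entry and exit, these parts form an ear from $x$ to $y$.

We claim that $x$ and $y$ are joined by like bonds of $h$ within $N$. This is clear if $h$ was completed in a free step. Otherwise $h$ shares a bond with the previous hexagon $h'$. Going round $h$ from this bond, $N$ consists of three possibly empty pieces: one ending at the exit, one between exit and entry, and one after the entry. The first two lie in different domains.

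No later bead has a polygon in $U$ that meets the third piece. To see this, follow $\gamma$ from the centre of $h'$ to the centre of $h$, and return across the shared bond. This dual circuit separates the third piece from the rest of $\gamma$, and hence from all later entries and exits. A polygon in $U$ of a later bead cannot cross the circuit, since the shared bond has no end in $U$. This proves the claim.

The ear and the segment of $h$ from $x$ to $y$ thus form a polygon of bead $k$, and we take this attached step. By (iii), $h$ lies outside the new polygon. Also by (iii), knowing whether the shared domain is on the left or the right determines which unlike bond of the ear is the entry.

\emph{Case 2: the polygon is longer.} Look for the last bead $k>j$ whose exit has an end $u$ joined to $N$ by like bonds in $U$. If there is none, take a free step for bead $j+1$.

Otherwise, as part of the current step, reveal a like-bond path in $U'$ that links $u$ to a site of $N$. The path is empty if $u\in N$. Then take a free step for bead $k+1$. All beads after $k$ have polygons that avoid the revealed sites, because each arc contains an end of the bead's exit.

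By (iii), this path followed by the exit of bead $k$ leaves the polygon along an outward bond. By (i), the other end $u'$ of that exit is still unrevealed. Its colour differs from that of $u$.

In both cases, whenever we reveal an arc or path, we first fix its ends by a deterministic rule. We then sum over all like-bond paths between them using Eq.~\eqref{e:path}. The hypothesis of that identity holds because each end has a bond that is unlike or leads to a revealed site, and has two such bonds if the ends coincide. The arguments above apply to every choice of paths.

Each step reveals sites in only two small domains, and the next step starts within a bounded distance. The exploration therefore lasts for more than $K=\lfloor c\sqrt L\rfloor$ steps, for a constant $c>0$. Stopping after $K$ steps gives
\begin{equation}
2^{\nu_\Lambda}=\sum_{\rm explorations}2^{\nu_{\Lambda\setminus W}},
\label{e:runs}
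\end{equation}
where $W$ is the set of revealed sites.

\subsection{Counting explorations}

The starting data of a step form a \emph{slot}. For a free step the slot has type 0, and consists of the entry bond and the direction in which it is crossed. For an attached step it has type $s\in\{1,2,3,4\}$, and consists of a segment of $s$ bonds of a hexagon, with its colour and its side (left or right).

We now forget $\gamma$ and list the local possibilities for one step and the following slot. Each revealed site carries weight $1/3$, and we sum over the allowed colours. Let $M_{st}$ be the resulting bound on the total weight from a slot of type $s$ to slots of type $t$.

\emph{Hexagon from a slot of type 0.} There are six colourings, each of weight $3^{-6}$, and five positions for the exit. Each exit face has three bonds with no revealed end, giving 15 slots of type 0 in total. Summed over the five exits, the two arcs contain $2\binom{6-t}2$ segments of $t$ bonds. The contribution to row 0 of $M$ is
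\begin{equation}
\tfrac2{243}\,(15,20,12,6,2).
\end{equation}

\emph{Hexagon from a slot of type 1.} There are two colourings, each of weight $3^{-4}$. Number the bonds of the ear $1,\dots,5$ so that the exit $p$ and the entry $q$ satisfy $p<q$.

If $p=1$, the exit face has three revealed sites and gives at most two slots. Otherwise it gives at most three. The total over the ten pairs $(p,q)$ is $4\cdot2+6\cdot3=26$.

A new segment lies within bonds $2,3,4$, precedes $q$ and avoids $p$. Summed over the ten pairs, there are 14, 5 and 1 such segments of lengths 1, 2 and 3. The contribution to row 1 is
\begin{equation}
\tfrac2{81}\,(26,14,5,1,0).
\end{equation}
Slots of type $s\ge2$ cannot produce a hexagon.

\emph{Longer polygons.} These lead only to slots of type 0. The polygon's own exit face gives at most three. It remains to count the paths of Case 2.

The condition $\sigma_{u'}\ne\sigma_u$ supplies a factor of exactly $2/3$. This is because the sum over all continuations from a slot of type 0, including the final weight $2^\nu$, is invariant under permuting the three colours on the unrevealed set.

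Grow the path from an outward bond of $N$. If the path is in a left domain, the exit face of bead $k$ lies to the left of the last directed bond, and the right-hand case is the mirror image. Suppose that the face on this side of the current bond contains $r$ consecutive revealed sites, ending at the current site.

If the current bond is the exit, there are at most $5-r$ slots, with the factor $2/3$. Otherwise we reveal one more site, with weight $1/3$, and turn. Turning towards the face replaces $r$ by $r+1$, and turning away replaces it by 1. The total weight is therefore bounded by any nonnegative solution of
\begin{equation}
t_r=\tfrac23(5-r)+\tfrac13(t_{r+1}+t_1),\qquad1\le r\le5 .
\end{equation}
One solution is $t_r=8-r$. Initially the face contains two sites of the polygon, so each outward bond contributes at most $t_2=6$.

A polygon of length $\ell$ has $(\ell+6)/2$ convex sites, whose third bond points outwards, and $(\ell-6)/2$ concave sites. In an attached step, the convex sites $x$ and $y$ are not in $N$. The total weight of the following slots is thus at most
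\begin{equation}
3(\ell+7)\ \ \text{(free)},\qquad 3(\ell+3)\ \ \text{(attached)}.
\label{e:value}
\end{equation}
Summing over all longer polygons adds a number $\alpha_s$ to $M_{s0}$. Appendix~\ref{a:sums} shows that
\begin{equation}
\alpha\le(0.180,\,1.146,\,1.150,\,0.475,\,0.663).
\label{e:alpha}
\end{equation}
For the vector $\mathbf v=(1,\,3.1,\,1.2,\,0.5,\,0.7)$ we obtain
\begin{align}
M\mathbf v&\le(0.969,\,3.021,\,1.150,\,0.475,\,0.663)\notag\\
&\le0.98\,\mathbf v .
\end{align}

Fix a slot of type $s$ and an unrevealed set $U$. Let $\Phi_K$ be the sum of $3^{-|U|}2^{\nu_{U\setminus W}}$ over the colourings of $U$ and over all compatible sequences of $K$ steps from the list above, each followed by a slot. Then
\begin{equation}
\Phi_K\le2\,(0.98)^K\,v_s\,\mathcal Z(U).
\end{equation}
For $K=0$ this holds because $v_s\ge1/2$. The inductive step follows by summing over the first step and using the monotonicity of $\mathcal Z$.

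Different explorations give different sequences, and there are $O(L^2)$ initial slots. By Eq.~\eqref{e:runs}, the probability that all domains are small but there is no crossing is $O(L^2(0.98)^{c\sqrt L})$. This proves Proposition~\ref{p:cross}.

\section{Polygon sums}
\label{a:sums}

Let $p_\ell$ count the self-avoiding polygons of length $\ell$ on the honeycomb lattice, up to translation. They were enumerated exactly up to $\ell=82$ by Enting and Guttmann \cite{EG}. We use $p_8=0$, $p_{10}=3$, $p_{12}=2$, $p_{14}=12$, and
\begin{equation}
p_\ell\le3^{\ell/2}/300\qquad(16\le\ell\le50).
\label{e:pl}
\end{equation}
The tightest cases of Eq.~\eqref{e:pl} are $p_{16}=18$ and $p_{18}=65$.

There are $\ell p_\ell/6$ polygons through a given bond with their interior on a given side. Each has $\ell-1$ possible exits and six colourings. By Eq.~\eqref{e:value}, length $\ell$ contributes at most
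\begin{equation}
3\ell(\ell-1)(\ell+7)\,p_\ell\,3^{-\ell}
\label{e:a0}
\end{equation}
to $\alpha_0$.

Call a maximal sequence of bonds of a polygon that border one outside face a \emph{stretch}. Let $n_s(\ell)$ be one sixth of the total number of stretches of $s$ bonds in the $p_\ell$ polygons. Each face has six segments of $s$ bonds, all related by symmetry. A slot of type $s$ therefore admits at most $n_s(\ell)$ polygons of length $\ell$.

The ear has $m=\ell-s-1$ sites, $\binom{m+1}2$ choices of unlike bonds, and two colourings. Length $\ell$ contributes at most
\begin{equation}
3(\ell+3)\,n_s(\ell)\,m(m+1)\,3^{-m}
\label{e:as}
\end{equation}
to $\alpha_s$.

\emph{Length 10.} Here $(n_1,n_2)=(3,1)$, and (iv) restricts the unlike bonds. A slot of type 0 has five polygons with four exits each. For type 1 there are $\binom42+\binom52=16$ allowed pairs of bonds per polygon, and for type 2 there are $2\binom42=12$. The contributions to $\alpha_0,\alpha_1,\alpha_2$ are $6120/3^{10}$, $3744/3^8$ and $936/3^7$.

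\emph{Length 12.} The polygon surrounds three hexagons meeting at a site, and $(n_1,n_2)=(2,1)$.

\emph{Length 14.} There are three straight chains of three hexagons, six bent chains, and three rhombi of four hexagons. Their numbers of stretches of lengths $1,2,3$ are $(6,4,0)$, $(7,2,1)$ and $(6,4,0)$ respectively. Hence $(n_1,n_2,n_3)=(13,6,1)$.

\emph{Lengths 16 to 50.} Stretches end at convex sites, and their inner sites are concave. It follows that
\begin{equation}
n_1\le\frac{(\ell+6)p_\ell}{12},\qquad n_s\le\frac{(\ell-6)p_\ell}{12(s-1)}\quad(s\ge2).
\end{equation}
Insert these bounds and Eq.~\eqref{e:pl} into Eqs.~\eqref{e:a0} and \eqref{e:as}. For $s=0,\dots,4$, the terms with $\ell=16$ are at most
\[
0.00842,\ 0.10035,\ 0.11859,\ 0.15247,\ 0.25803 .
\]
The ratios of successive terms decrease with $\ell$, and are at most
\[
0.4620,\ 0.5206,\ 0.5830,\ 0.5952,\ 0.6096
\]
respectively. Geometric series then bound the sums.

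\emph{Lengths above 50.} There are at most $2^{\ell-2}$ polygons through a bond, and at most $2^{m-1}$ ears, with $m\ge47$. The terms for $s\ge1$ are at most $\frac32(\frac23)^mm(m+1)(m+8)$, and $m$ increases in steps of two. Each of these sums is below $0.002$, as is the sum for $s=0$.

Table~\ref{tab} collects the bounds and proves Eq.~\eqref{e:alpha}.

\begin{table}[h]
\begin{tabular}{c|ccccc|c}
$s$ & $\ell=10$ & $12$ & $14$ & $16$--$50$ & $>50$ & $\alpha_s$\\ \hline
0 & 0.104 & 0.029 & 0.029 & 0.016 & 0.002 & 0.180\\
1 & 0.571 & 0.168 & 0.195 & 0.210 & 0.002 & 1.146\\
2 & 0.428 & 0.206 & 0.229 & 0.285 & 0.002 & 1.150\\
3 & 0 & 0 & 0.096 & 0.377 & 0.002 & 0.475\\
4 & 0 & 0 & 0 & 0.661 & 0.002 & 0.663
\end{tabular}
\caption{Upper bounds on the contributions of polygons longer than a hexagon.}
\label{tab}
\end{table}

\end{document}
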